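\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\sP}{\mathsf P}
\newcommand{\sM}{\mathsf M}
\newcommand{\sI}{\mathsf I}
\newcommand{\sF}{\mathsf F}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\SRT}{\mathrm{SRT}}
\newcommand{\Coef}{\mathrm{Coef}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\ct}{\mathrm{ct}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Aut}{Aut}
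\DeclareMathOperator{\Sym}{Sym}

\title{Completeness of the Buryak--Shadrin relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Buryak and Shadrin proposed a system of relations among decorated stable trees in the cohomology of $\oM_{g,n+m}$ and proved it for $n=1$ and for $g=0$. The general case is now known by work of Blot, Lewa\'nski, Sauvaget, and Shadrin. We prove the converse for all $g$ and $n$: in the Gorenstein quotient, the system is complete. For $m\ge2$, it generates all relations among classes with psi and kappa classes at the root and arbitrary tautological classes on the branches. For $m=0$, together with the relations among multiples of $\lambda_g$, it generates all relations among tautological classes of trees. In cohomology itself, we prove completeness for $m\ge 2$ away from an explicit set of critical monomials, and we show that it fails at the first critical monomial.
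\end{abstract}

\maketitle

\section{Introduction}

Basic properties of the integrable hierarchies attached to cohomological field theories come from relations among stable trees in the cohomology of the moduli spaces $\oM_{g,n}$. Buryak, Gu\'er\'e, and Rossi~\cite{BGR19} reduced the equivalence of the Dubrovin--Zhang and the double ramification (DR) hierarchies to one family of such relations. Buryak and Shadrin~\cite{BS24} placed it in a series of families on $\oM_{g,n+m}$, indexed by the number $m\ge0$ of \emph{frozen} marked points. Each relation rewrites a monomial $\psi_1^{d_1}\cdots\psi_n^{d_n}$ of degree at least $2g-1+m$ as a sum over trees with at least one edge, plus a multiple of $\lambda_g$ when $m\le1$.

The main theorems of~\cite{BS24} establish these relations for $n=1$, building on~\cite{LP11}, and for $g=0$. Liu and Wang~\cite{LW24} treated the case $g=1$, $m\ge2$. Blot, Lewa\'nski, and Shadrin~\cite{BLS24} proved all of the relations in the Gorenstein quotient and reduced them to a \emph{master relation}, which was then proved by Blot, Sauvaget, and Shadrin~\cite{BSS24}. Other families of classes that satisfy relations of the same shape are studied in~\cite{BLS26}.

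So the relations are known to hold. In this paper, we determine whether there are any others. We allow kappa classes, and we give $\psi_i$ weight $1$ and $\kappa_b$ weight $b+1$. After pushforward along forgetful maps, the Buryak--Shadrin relations rewrite every monomial of weight at least $2g-1+m$. Our results are the following.
\begin{itemize}
\item Let $m\ge2$. Consider classes with a monomial at the vertex carrying the frozen points and with arbitrary tautological classes on the branches attached to this vertex. A linear combination of them vanishes in the Gorenstein quotient \emph{if and only if} it is a combination of Buryak--Shadrin relations (Theorem~\ref{thm:rooted}).

\item The corresponding independence holds in cohomology, with arbitrary cohomology classes on the branches, if certain \emph{critical} monomials of weight $2g-2+m$ are excluded. They cannot be included: the first of them gives a further tautological relation on $\oM_{3,21}$ (Theorem~\ref{thm:extra}).

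\item In the Gorenstein quotient, the classes of all decorated trees are obtained from the multiples of $\lambda_g$ by \emph{freely} adjoining the monomials of weight at most $2g-2$ (Theorem~\ref{thm:trees}). This describes all relations among trees, in particular those with $m=0$ and $m=1$.
\end{itemize}
The two kinds of generators in the last statement have a meaning for integrable systems. Multiples of $\lambda_g$ define the DR hierarchy, while the psi monomials of degree $2g-2$ are the leading terms of the classes that compute the Miura transformation to the Dubrovin--Zhang hierarchy, see~\cite[Theorem~4.4]{BS24}.

\begin{example}
On $\oM_{2,1}$, Theorem~\ref{thm:trees} gives the following independent classes:
\begin{itemize}
\item the monomials $1,\psi_1,\kappa_1,\psi_1^2$;
\item four multiples of $\lambda_2$, of degrees $2,3,3,4$;
\item the pushforwards of $1\otimes1$, $1\otimes\lambda_1$, $\lambda_1\otimes1$, $\lambda_1\psi_1\otimes1$ from $\oM_{1,2}\times\oM_{1,1}$;
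\item the stratum of curves with two elliptic tails.
\end{itemize}
Counted by degree, they give the Betti numbers $1,3,5,3,1$ of $\oM_{2,1}$.
\end{example}

Two limitations should be stated. In cohomology, we prove the freeness in Theorem~\ref{thm:trees} unconditionally only for $g\le4$; for larger $g$ we need a hypothesis on the multiples of $\lambda_h$, $h\le g-2$. Also, we do not claim that the relations among multiples of $\lambda_g$ follow from the Buryak--Shadrin relations. In the Gorenstein quotient, they are determined by the $\lambda_g$ formula~\cite{FP03}.

The proof restricts a relation to a stratum whose graph is a chain with chords. Chains were used to separate kappa monomials by Pandharipande~\cite{Pan12}. To detect the genus of the root, we use the top-degree part of Pixton's class, which was studied for other purposes by Bae, Molcho, and Pixton~\cite{BMP25}. We pass from $m=2$ to $m=0$ by restricting to the divisor of irreducible nodal curves, in the spirit of~\cite{AC98}.

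\subsection*{Organization of the paper}
In Section~\ref{sec:statements}, we recall the relations and state our theorems. They are proved in Sections~\ref{sec:rooted}, \ref{sec:extra}, and~\ref{sec:trees}. The appendix reviews the properties of Pixton's class that we need.

\subsection*{Notation and conventions}
\begin{itemize}
\item Cohomology has rational coefficients. Permutations act on tensor products with the usual signs.
\item We write $[n]=\{1,\dots,n\}$, and $|d|=\sum d_i$, $\psi^d=\prod\psi_i^{d_i}$ for $d=(d_1,\dots,d_n)$.
\item For a stable graph $\Gamma$, the gluing map is $\xi_\Gamma\colon\oM_\Gamma=\prod_v\oM_{g(v),n(v)}\to\oM_{g,n}$.
\item Whenever a space $\oM_{g,n}$ appears, we assume $2g-2+n>0$.
\end{itemize}

\section{The relations and their completeness}\label{sec:statements}

\subsection{Tautological classes}

Let $R^*(\oM_{g,n})\subset H^*(\oM_{g,n})$ be the tautological ring. It is spanned by the classes $\xi_{\Gamma*}\theta$, where $\theta$ is a monomial in the psi and kappa classes of the vertices of $\Gamma$. The classes for which $\Gamma$ is a tree span the space $\cT_{g,n}$ of \emph{tree classes}.

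A tautological class is \emph{numerically trivial} if its product with every tautological class has integral zero. The \emph{Gorenstein quotient} $G^*(\oM_{g,n})$ is the quotient of $R^*(\oM_{g,n})$ by these classes. For a product of moduli spaces, we define $R^*$ and $G^*$ as tensor products.

We will often use the \emph{intersection formula} of~\cite[Appendix~A]{GP03}. It expresses $\xi_\Gamma^*\xi_{\Gamma'*}\theta$ as a sum over stable graphs $A$ with contractions onto $\Gamma$ and $\Gamma'$ such that every edge survives in at least one of them. The term of $A$ is the pullback of $\theta$ to $\oM_A$, multiplied by $-\psi-\psi'$ for each edge that survives in both, and pushed forward to $\oM_\Gamma$. Pullback and pushforward along gluing and forgetful maps preserve $R^*$. They are adjoint to each other, so they descend to $G^*$. The letter $\cH$ will stand for either $H^*$ or $G^*$.

Let $\sP_k=\QQ[\psi_1,\dots,\psi_k,\kappa_1,\kappa_2,\dots]$ be the formal polynomial ring, with the \emph{weights}
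$$
\wt\psi_i=1,\qquad \wt\kappa_b=b+1.
$$
Denote by $\sP_k^{\le w}$ the span of the monomials of weight at most $w$.

\subsection{The Buryak--Shadrin relations}

Let $\SRT_{g,n,m}$ be the set of stable rooted trees of genus $g$ with \emph{regular} legs $1,\dots,n$ and with $m$ \emph{frozen} legs attached to the root. For such a tree $T$, let $H_+(T)$ consist of the regular legs and the halves of edges that point away from the root. For an edge $f$ or an element $f\in H_+(T)$, let $x_f$ be the sum of the variables $x_i$ over the regular legs $i$ that are equal to $f$ or lie beyond it. We use the following form of the $B$-classes, see~\cite{BLRS24} and~\cite[Section~2]{BLS24}:
$$
\sum_d B^m_{g,d}\,x^d=\sum_{T,c,\ell}(-1)^{\max\ell}\prod_{e\in E(T)}x_e\cdot\xi_{T*}\prod_{f\in H_+(T)}(x_f\psi_f)^{c(f)}.
$$
Here $T\in\SRT_{g,n,m}$ and $c\colon H_+(T)\to\mathbb Z_{\ge0}$. The function $\ell$ maps the vertices onto $\{0,\dots,\max\ell\}$ and strictly increases away from the root. For each $i<\max\ell$, the decorated subtree formed by the vertices with $\ell\le i$ must have degree at most $2g'-2+m$, where $g'$ is its genus. The $A$-classes are given by
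$$
\sum_d A^1_{g,d}\,x^d=\sum_{T\in\SRT_{g,n,1}}\prod_{e\in E(T)}x_e\cdot\xi_{T*}\prod_v\frac{\chi(v)}{\chi_+(v)}\lambda_{g(v)}\DR_v,\qquad
\sum_d A^0_{g,d}\,x^d=\frac{\pi_*\sum_d A^1_{g,d}\,x^d}{x_1+\dots+x_n}.
$$
Here $\chi(v)=2g(v)-2+n(v)$, and $\chi_+(v)$ is the sum of $\chi$ over $v$ and all vertices beyond it. The double ramification cycle $\DR_v$ has multiplicity $x_f$ at each $f\in H_+(T)$ attached to $v$, and $\pi$ forgets the frozen point.

\begin{theorem}[{\cite[Conjectures 1, 2, 3]{BS24}}, proved in \cite{BLS24,BSS24}]\label{thm:BS}
Let $n\ge1$ and $|d|\ge2g-1+m$. Then $B^m_{g,d}=0$ for $m\ge2$, and $B^m_{g,d}=A^m_{g,d}$ for $m=0,1$.
\end{theorem}

Note that $B^m_{g,d}$ is the sum of $\psi^d$ and of trees with at least one edge, and that $A^m_{g,d}\in\lambda_gR^*(\oM_{g,n+m})$. Pushing the relations forward gives their version with kappa classes.

\begin{lemma}\label{lem:kappa}
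Suppose that $m\ge2$, or that $m=0$ and $g\ge1$. Let $\mu=\psi^d\kappa_{b_1}\cdots\kappa_{b_l}\in\sP_n$ have weight $w\ge2g-1+m$. Take the relation of Theorem~\ref{thm:BS} with the exponents $(d_1,\dots,d_n,b_1+1,\dots,b_l+1)$, and push it forward by forgetting the last $l$ regular points. The result has the form
\begin{equation}\label{eq:rule}
\mu=\nu+\beta+\delta_{m,0}\lambda_g\gamma\quad\text{in }R^*(\oM_{g,n+m}),
\end{equation}
where $\nu\in\sP_n^{\le w-1}$, the class $\gamma$ is tautological, and $\beta$ is a combination of decorated trees with at least one edge. In each of these trees, the frozen legs are attached to one vertex and carry no psi classes.
\end{lemma}

\begin{proof}
The one-vertex term pushes forward to $\psi^d\sum_{\sigma\in S_l}\prod_C\kappa_{b_C}$, where $C$ runs over the cycles of $\sigma$ and $b_C=\sum_{i\in C}b_i$. The identity permutation gives $\mu$, and the other permutations give smaller weight.

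In each of the other terms of the $B$-class, the decorations have total weight less than $w$. Forget the points one at a time. If the vertex of the forgotten point $y$ becomes unstable, then it is contracted and the decorations are unchanged. This never happens to a vertex with two or more frozen legs. If the vertex remains stable, then the pushforward is computed from $\kappa_b=\pi^*\kappa_b+\psi_y^b$, the formula $\pi_*(\psi_y^{c+1}\prod\psi_i^{c_i})=\kappa_c\prod\psi_i^{c_i}$, and the string equation. None of these steps increases the weight or creates a psi class at a frozen leg. The trees that end up with one vertex therefore contribute to $\nu$, and the others form $\beta$.
\end{proof}

\subsection{The case $m\ge2$}\label{sub:rooted}

Fix $g,n\ge0$ and $m\ge2$. A \emph{branch type} is a pair $\tau=(g',I)\ne(0,\emptyset)$ with $g'\ge0$ and $I\subset[n]$. The types $(0,\{i\})$ are called \emph{trivial}. Let $X_\tau$ be a point if $\tau$ is trivial, and let $X_\tau=\oM_{g',I\sqcup\{*\}}$ otherwise. A \emph{star} is a tuple
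$$
S=(h;\tau_1,\dots,\tau_k),\qquad \tau_j=(g_j,I_j),\qquad h\ge0,\qquad h+\sum g_j=g,\qquad \bigsqcup I_j=[n].
$$
It defines a map
$$
\xi_S\colon\oM_{h,k+m}\times X_{\tau_1}\times\dots\times X_{\tau_k}\longrightarrow\oM_{g,n+m}.
$$
The first factor is the \emph{root}, and its last $m$ points are frozen. Its $j$th point is glued to the point $*$ of the $j$th branch, or receives the label $i$ if $\tau_j=(0,\{i\})$. Consider the space of formal expressions
$$
\sM^m_{g,n}(\cH)=\bigoplus_{k\ge0}\Bigl(\ \bigoplus_{S=(h;\tau_1,\dots,\tau_k)}\sP_k\otimes\cH(X_{\tau_1})\otimes\dots\otimes\cH(X_{\tau_k})\Bigr)_{S_k},
$$
where the subscript denotes coinvariants under reordering the branches. The maps $\xi_{S*}$ assign to each $\alpha\in\sM^m_{g,n}(\cH)$ a class $[\alpha]\in\cH(\oM_{g,n+m})$.

\begin{definition}
Let $\mu\otimes\gamma_1\otimes\dots\otimes\gamma_k$ be a term with root genus $h$, where $\mu$ is a monomial. The term is \emph{reduced} if $\wt\mu\le2h-2+m$. It is \emph{critical} if $\wt\mu=2h-2+m$ and the exponent of $\psi_j$ in $\mu$ exceeds $h-2+m$ for some $j$ with $\tau_j$ nontrivial.
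\end{definition}

Denote by $\sM^{\red}$ the span of the reduced terms. In a term that is not reduced, replace $\mu$ by the expression $\mu-\nu-\beta$ given by~\eqref{eq:rule} on $\oM_{h,k+m}$. We regard the result as an element of $\sM^m_{g,n}(\cH)$: in each tree of $\beta$, the root is the vertex with the frozen legs, and the rest of the tree, with the classes $\gamma_j$ glued to it, gives the classes on the branches. Denote by $\sI$ the span of these elements. It is the space of \emph{Buryak--Shadrin relations}, and $[\alpha]=0$ for $\alpha\in\sI$.

The terms coming from $\nu$ have smaller weight than $\mu$, and those coming from $\beta$ have a smaller value of $2h+k$. The construction commutes with reordering the branches. Therefore, by triangularity,
\begin{equation}\label{eq:split}
\sM^m_{g,n}(\cH)=\sM^{\red}\oplus\sI.
\end{equation}

\begin{theorem}\label{thm:rooted}
Let $g,n\ge0$ and $m\ge2$.
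\begin{enumerate}
\item An element $\alpha\in\sM^m_{g,n}(G^*)$ satisfies $[\alpha]=0$ if and only if $\alpha\in\sI$.
\item If $\alpha\in\sM^m_{g,n}(H^*)$ is a combination of reduced terms that are not critical, and $[\alpha]=0$, then $\alpha=0$.
\end{enumerate}
\end{theorem}

If no kappa classes occur at the roots of $\alpha$, then reducing $\alpha$ uses only the relations $B^m_{h,d}=0$ themselves. In particular, these relations are complete for classes with psi monomials at the root.

\begin{corollary}\label{cor:open}
Let $m\ge2$. Let $U\subset\oM_{g,n+m}$ be the open locus of curves that have no separating node with all frozen points on one side. The monomials of weight at most $2g-2+m$ form a basis of the subring of $H^*(U)$ generated by $\psi_1,\dots,\psi_n$ and the kappa classes. The subring generated by $\psi_1,\dots,\psi_n$ is
$$
\QQ[\psi_1,\dots,\psi_n]/(\psi_1,\dots,\psi_n)^{2g-1+m}.
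$$
\end{corollary}

The first critical monomial is $\psi_1^2$, with $h=1$ and $m=2$. Let $\delta_{23}$ be the divisor in $\oM_{1,3}$ of curves with a rational tail carrying the points $2$ and $3$, and let $B=B^2_{1,2}=\psi_1^2-\psi_1\delta_{23}$.

\begin{theorem}\label{thm:extra}
There is a nonzero tautological class $\gamma\in H^{24}(\oM_{2,20})$ such that
$$
\xi_*(B\otimes\gamma)=0\quad\text{in }H^*(\oM_{3,21}),
$$
where $\xi$ glues the point $1$ of $\oM_{1,3}$ to a marked point of $\oM_{2,20}$. This relation, as an element of $\sM^2_{3,19}(H^*)$, does not belong to $\sI$.
\end{theorem}

Thus Theorem~\ref{thm:rooted}(1) is false in cohomology, even with tautological classes on the branches.

\subsection{Arbitrary trees}

Put $\Lambda_{g,n}(H^*)=\lambda_gR^*(\oM_{g,n})$ and $\Lambda_{g,n}(G^*)=\lambda_gG^*(\oM_{g,n})$, where $\lambda_0=1$. A \emph{colored tree} is a stable tree with black and white vertices, in which every black vertex has positive genus and no two white vertices are adjacent. Define
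$$
\sF_{g,n}(\cH)=\bigoplus_T\Bigl(\ \bigotimes_{v\text{ black}}\sP_{n(v)}^{\le2g(v)-2}\otimes\bigotimes_{v\text{ white}}\Lambda_{g(v),n(v)}(\cH)\Bigr)_{\Aut T},
$$
where $T$ runs over the colored trees of genus $g$ with $n$ legs. Again, the gluing maps assign to each $\alpha\in\sF_{g,n}(\cH)$ a class $[\alpha]\in\cH(\oM_{g,n})$.

\begin{theorem}\label{thm:trees}
Let $g,n\ge0$.
\begin{enumerate}
\item The map $\alpha\mapsto[\alpha]$ is an isomorphism from $\sF_{g,n}(G^*)$ onto the space of tree classes in $G^*(\oM_{g,n})$.
\item The map $\sF_{g,n}(H^*)\to\cT_{g,n}$ is surjective. It is an isomorphism if, for all $h\le g-2$ and all $k$, no nonzero class in $\lambda_hR^*(\oM_{h,k})$ is numerically trivial. This condition holds for $g\le4$.
\end{enumerate}
\end{theorem}

The proof of surjectivity uses only the rule~\eqref{eq:rule} with $m=0$. So, by part~(1), every relation among tree classes in the Gorenstein quotient is obtained by gluing from this rule and from linear relations in the spaces $\lambda_hG^*(\oM_{h,k})$.

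\section{Proof of Theorem~\ref{thm:rooted}}\label{sec:rooted}

\subsection{Two lemmas}

The first lemma provides classes that detect the genus of the root and do not see the branches. It is proved in the appendix.

\begin{lemma}\label{lem:Pi}
On the spaces $\oM_{g,N}$ with two distinguished marked points $p,q$, there are classes $\Pi_h\in R^h(\oM_{g,N})$, $h\ge0$, with the following properties.
\begin{enumerate}
\item We have $\Pi_0=1$, and $\Pi_h=0$ for $h>g$.
\item If $\xi\colon\oM_{g_1,N_1}\times\oM_{g_2,N_2}\to\oM_{g,N}$ is a gluing map with $p$ and $q$ on the first factor, then $\xi^*\Pi_h=\Pi_h\otimes1$.
\item For $e\ge0$ and a marked point $y\ne p,q$, we have $\int_{\oM_{h,e+3}}\Pi_h\psi_y^{2h+e}=\frac{2}{(2h+2)!}$. If $2h+e\ge2$, then $\int_{\oM_{h,e+2}}\Pi_h\kappa_{2h+e-1}$ has the same value.
\end{enumerate}
\end{lemma}

Let $X=\oM_{g',I\sqcup\{*\}}$, and fix a smooth stable curve $C_0$ of genus $h$ with marked points $J\sqcup\{y\}$, where $J\ne\emptyset$. Gluing $y$ to $*$ defines a map $s\colon X\to\oM_{g'+h,I\sqcup J}$, which we call an \emph{attaching map}.

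\begin{lemma}\label{lem:attach}
For an attaching map $s$, the pushforward $s_*$ is injective on $G^*(X)$.
\end{lemma}

\begin{proof}
By the projection formula, it suffices to show that every tautological class on $X$ is the pullback of a tautological class. Let $\Gamma$ be a stable graph for $X$ with a decoration $\theta$ that does not involve $\psi_*$. Form $\Gamma^+$ by adding $h$ to the genus of the vertex carrying $*$ and replacing this leg by the legs $J$. In the intersection formula for $s^*\xi_{\Gamma^+*}\theta$, the node on $C_0$ cannot be an edge of $\Gamma^+$, since $\Gamma$ would then have a two-valent vertex of genus $0$. Hence $s^*\xi_{\Gamma^+*}\theta=\xi_{\Gamma*}\theta$. In the same way, $-\psi_*$ is the pullback of the boundary divisor containing the image of $s$. Products of these classes span $R^*(X)$.
\end{proof}

\subsection{The main step}

We identify coinvariants with invariants. An element $\alpha\in\sM^m_{g,n}(\cH)$ is then a collection of \emph{coefficients} $\gamma_{S,\mu}\in\bigotimes_j\cH(X_{\tau_j})$, indexed by stars $S$ and monomials $\mu\in\sP_k$, which is invariant under reordering the branches. We normalize it so that
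$$
[\alpha]=\sum_{S,\mu}\frac1{k!}\,\xi_{S*}(\mu\otimes\gamma_{S,\mu}).
$$

\begin{proposition}\label{prop:main}
Let $\alpha\in\sM^{\red}\subset\sM^m_{g,n}(\cH)$ satisfy $\alpha\ne0$ and $[\alpha]=0$.
\begin{enumerate}
\item[(a)] There is a nonzero coefficient $\gamma_{S,\mu}$, with root genus at least $1$, that is annihilated by $s_*$ for an attaching map $s$ acting on one of the nontrivial factors $X_{\tau_j}$.
\item[(b)] The element $\alpha$ contains a critical term.
\end{enumerate}
\end{proposition}

\begin{proof}
To a nonzero coefficient we assign the triple formed by its root genus, its number of branches, and its number of kappa factors. Let $(h,k,l)$ be the lexicographically largest triple that occurs. Fix a star $S=(h;\tau_1,\dots,\tau_k)$, $\tau_j=(g_j,I_j)$, and a monomial $K=\kappa_{b_1}\cdots\kappa_{b_l}$ such that the classes
$$
\gamma_t\coloneqq\gamma_{S,K\psi^t},\qquad t\in\mathbb Z_{\ge0}^k,
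$$
are not all zero. In Steps 1--3, $d$ is any vector with $\gamma_d\ne0$.

\smallskip
\emph{Step 1. A test graph.}
Put $\sigma=2h-2+m-\wt(K\psi^d)\ge0$. Take the following vertices, each with some number of half-edges, which we call \emph{stubs}:
\begin{itemize}
\item vertices $v_1,\dots,v_k$, where $v_j$ has $d_j$ stubs;
\item vertices $u_1,\dots,u_l$, where $u_i$ has $b_i+1$ stubs;
\item $\sigma$ \emph{auxiliary} vertices with one stub each.
\end{itemize}
There are $2h+m-2$ stubs in total. Label $m-2$ of them by the first $m-2$ frozen points. Join some pairs of the other stubs into edges, called \emph{chords}, where the two ends of a chord must be at distinct vertices. Make all these choices so that the number $r$ of chords is as large as possible.

By maximality, the $2(h-r)$ unused stubs lie at a single vertex. Delete them. Put $h_v=h-r$ for this vertex and $h_v=0$ for all others, and let $e_v$ be the number of stubs that remain at $v$. Then
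\begin{equation}\label{eq:data}
r+\sum_vh_v=h,\qquad 2h_{u_i}+e_{u_i}=b_i+1,\qquad 2h_{v_j}+e_{v_j}=d_j.
\end{equation}

Suppose that $h_v>0$. Then every chord has an end at $v$, since otherwise we could replace it by two chords ending at $v$. Also, every label lies at $v$, since otherwise we could move it to $v$ and join the freed stub to $v$. Hence
\begin{equation}\label{eq:large}
2h_v+e_v=2h_v+r+m-2>h-2+m.
\end{equation}

Arrange the vertices in a row, and join consecutive ones by new edges. Attach the two remaining frozen legs $p$ and $q$ to the first and the last vertex. We obtain a \emph{chain} from $p$ to $q$, which has two half-edges at every vertex. Give $v_j$ the genus $h_{v_j}+g_j$ and the regular legs $I_j$. Give every other vertex $v$ the genus $h_v$. The result is a stable graph $\Gamma$ of genus $g$ with $n+m$ legs. Its auxiliary vertices are trivalent of genus $0$. Put
$$
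\Pi=\prod_v\Pi_{h_v}\in R^*(\oM_\Gamma),
$$
where the distinguished points at each vertex are the two half-edges of the chain.

\smallskip
\emph{Step 2. The class $\Pi\cdot\xi_\Gamma^*[\alpha]$.}
Let $S'=(h';\tau'_1,\dots,\tau'_{k'})$ be a star with $(h',k')\le(h,k)$ lexicographically. We apply the intersection formula to $\xi_\Gamma^*\xi_{S'*}$.

A node that attaches a branch of $S'$ is separating and has $p$ and $q$ on the same side. An edge of $\Gamma$ is either nonseparating or separates $p$ from $q$. So there are no common edges, and such a node lies on the subcurve $C_v$ of some vertex $v$ of $\Gamma$. Every other subcurve $C_u$ is joined to $p$ or to $q$ along the chain without passing through $C_v$, so it lies on the side of the root. Since no chord is a loop, all points of $C_v$ that correspond to the chain or to stubs lie on the side of the root as well. Thus the whole branch is contained in $C_v$.

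It follows that the terms of the intersection formula correspond to the ways of distributing the branches of $S'$ among the vertices of $\Gamma$, compatibly with the regular legs. In each term, a vertex $v$ splits into its branches and a central part of some genus $h'_v$, which carries the stubs and the half-edges of the chain. The central parts form a degeneration of the root, so
$$
r+\sum_vh'_v=h'.
$$
By Lemma~\ref{lem:Pi}(1) and (2), multiplication by $\Pi$ annihilates the term unless $h'_v\ge h_v$ for all $v$. As $h'\le h$, Equation~\eqref{eq:data} then gives $h'=h$ and $h'_v=h_v$ for all $v$.

In a surviving term, the branches at $v_j$ therefore have total genus $g_j$ and carry the legs $I_j$. In particular, there is at least one branch at each $v_j$. As $k'\le k$, we conclude that $k'=k$, that each $v_j$ carries exactly one branch, of type $\tau_j$, and that the other vertices carry none. Hence only the reorderings of $S$ contribute. There are $k!$ contributions, they are equal, and they cancel the factor $1/k!$.

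Now integrate over the moduli spaces of the vertices $u_i$ and of the auxiliary vertices. A kappa class of the root restricts to the sum of the kappa classes of the central parts, and $\psi_j$ restricts to a psi class at $v_j$. By~\eqref{eq:data}, the integral at $u_i$ vanishes unless $u_i$ receives kappa classes of total degree $b_i\ge1$. The monomials that occur have at most $l$ kappa factors. So each $u_i$ receives exactly one factor, namely $\kappa_{b_i}$, and the kappa part of the monomial is $K$. The resulting integrals are positive by Lemma~\ref{lem:Pi}(3).

Let $\xi_j$ be the gluing map from $\oM_{h_{v_j},e_{v_j}+3}\times X_{\tau_j}$ to the moduli space of the vertex $v_j$. Let $\psi$ be the psi class on the first factor at the point of the branch, and put
$$
\phi_{j,c}(\gamma)=\xi_{j*}\bigl(\Pi_{h_{v_j}}\psi^c\otimes\gamma\bigr).
$$
We have shown that $[\alpha]=0$ implies
\begin{equation}\label{eq:phi}
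\sum_t(\phi_{1,t_1}\otimes\dots\otimes\phi_{k,t_k})(\gamma_t)=0.
\end{equation}

\smallskip
\emph{Step 3. Extracting a coefficient.}
Call $j$ \emph{exceptional} if $\tau_j$ is nontrivial and $h_{v_j}>0$. At most one index is exceptional.

If $j$ is not exceptional, then there is a map $\rho_j$ from the moduli space of $v_j$ to $X_{\tau_j}$ such that $\rho_j\circ\xi_j$ is the projection. For trivial $\tau_j$, it is the map to a point. For nontrivial $\tau_j$ and $h_{v_j}=0$, it forgets all but one of the $e_{v_j}+2$ points outside $I_j$. By Lemma~\ref{lem:Pi}(3) and~\eqref{eq:data}, the composition $\rho_{j*}\phi_{j,c}$ is a nonzero multiple of the identity for $c=d_j$ and is zero otherwise.

Apply all of these maps $\rho_{j*}$ to~\eqref{eq:phi}. If no index is exceptional, we get $\gamma_d=0$, a contradiction. So there is an exceptional index $j$, and in particular $h\ge1$. We get
\begin{equation}\label{eq:last}
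\sum_{c\ge0}\phi_{j,c}\bigl(\gamma^{(c)}\bigr)=0,\qquad \gamma^{(c)}\coloneqq\gamma_{(d_1,\dots,d_{j-1},c,d_{j+1},\dots,d_k)},
\end{equation}
where $\phi_{j,c}$ acts on the $j$th tensor factor.

\smallskip
\emph{Step 4. Proof of} (a).
Choose $d$ with $\gamma_d\ne0$ and $|d|$ minimal. In~\eqref{eq:last}, the terms with $c<d_j$ vanish by minimality, and those with $c>d_j$ vanish for dimension reasons. The class $\Pi_{h_{v_j}}\psi^{d_j}$ is a nonzero multiple of the class of a point. So $\phi_{j,d_j}$ is a nonzero multiple of the pushforward along an attaching map, and it annihilates $\gamma_d$.

\smallskip
\emph{Step 5. Proof of} (b).
Choose $d$ with $\gamma_d\ne0$ and $|d|$ maximal, and suppose that the corresponding term is not critical. For the exceptional index $j$, we have $d_j>h-2+m$ by~\eqref{eq:large}. Therefore $\sigma\ge1$. By Step~1, the stub of each auxiliary vertex belongs to a chord that ends at $v_j$. Remove one auxiliary vertex and both ends of its chord, and increase $h_{v_j}$ by $1$.

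The only change in~\eqref{eq:data} is that now $2h_{v_j}+e_{v_j}=d_j+1$. The derivation of~\eqref{eq:last} did not use this number for the exceptional index. So~\eqref{eq:last} holds for the test graph built from the new data. By maximality, only the terms with $c\le d_j$ occur in it.

We apply $\xi_j^*$ to~\eqref{eq:last}. By stability, a second node cutting off a branch of type $\tau_j$ cannot lie on the branch itself. It can lie on the central part only if $I_j=\emptyset$ and $g_j\ge1$, and $\Pi_{h_{v_j}}$ vanishes on that locus by Lemma~\ref{lem:Pi}. So only the excess term of the intersection formula survives:
$$
\sum_{c\le d_j}(\psi+\psi_*)\cdot\bigl(\Pi_{h_{v_j}}\psi^c\otimes\gamma^{(c)}\bigr)=0.
$$
Integrate over $\oM_{h_{v_j},e_{v_j}+3}$. Only $\Pi_{h_{v_j}}\psi^{d_j+1}$ has top degree, and its integral is nonzero. Hence $\gamma_d=0$, a contradiction.
\end{proof}

\subsection{Conclusion of the proof}

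By Proposition~\ref{prop:main}(a) and Lemma~\ref{lem:attach}, the map $\alpha\mapsto[\alpha]$ is injective on $\sM^{\red}$ for $\cH=G^*$. Together with~\eqref{eq:split}, this proves part~(1) of Theorem~\ref{thm:rooted}. Part~(2) is Proposition~\ref{prop:main}(b). \qed

\begin{proof}[Proof of Corollary~\ref{cor:open}]
The class $\beta$ in~\eqref{eq:rule} vanishes on $U$. So the monomials of weight at most $2g-2+m$ span the subring. Theorem~\ref{thm:BS} gives $\psi^d|_U=0$ for $|d|\ge2g-1+m$.

Suppose that a nonzero $P\in\sP_n^{\le2g-2+m}$ vanishes on $U$. By~\cite[Corollaire~8.2.8]{Del74}, the class $P$ is a sum of pushforwards from the removed boundary divisors. These divisors are stars with $(h',k')<(g,n)$. Apply Steps 1--3 to $P$ and the star with $h=g$ and $n$ trivial branches. The argument of Step~2 that eliminates smaller stars does not depend on the classes they carry, so~\eqref{eq:phi} holds. No index is exceptional, and Step~3 gives a contradiction.
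\end{proof}

\section{Proof of Theorem~\ref{thm:extra}}\label{sec:extra}

We use the following known facts.
\begin{enumerate}
\item[(i)] The spaces $\oM_{0,k}$, and the spaces $\oM_{1,k}$ with $k\le10$, have no odd cohomology. The odd cohomology of $\oM_{g,k}$ vanishes in degrees at most $9$, and $H^{11}(\oM_{2,k})=0$. See~\cite{Kee92,BFP24,CLP23}.
\item[(ii)] The group $H^{13}(\oM_{2,12})$ is spanned by pushforwards from boundary divisors, see~\cite{CLPW24}.
\item[(iii)] Let $\zeta\colon\oM_{1,11}\times\oM_{1,11}\to\oM_{2,20}$ be a gluing map. There is a class $Y\in H^{22}(\oM_{2,20})$, given by a locus of bielliptic curves, such that $\zeta^*Y$ has a nonzero component in $H^{11}\otimes H^{11}$, see~\cite{GP03}.
\item[(iv)] Every class of even degree on $\oM_{2,20}$ that is pushed forward from the boundary is tautological, see~\cite{PT14} and~\cite[Remark~3.9]{Pet16}.
\end{enumerate}

\begin{lemma}\label{lem:omega}
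Let $\xi\colon\oM_{1,3}\times\oM_{1,11}\to\oM_{2,12}$ glue the point $1$ of the first factor to any point of the second. Then $\xi_*(B\otimes\omega)=0$ for all $\omega\in H^{11}(\oM_{1,11})$.
\end{lemma}

\begin{proof}
We have $\psi_1B=0$, since $\int\psi_1^3=\int\psi_1^2\delta_{23}=\frac1{24}$. The class $B$ also restricts to zero on every boundary divisor of $\oM_{1,3}$ except $\delta_{23}$. Indeed, $\psi_1$ vanishes on $\delta_{12}$ and $\delta_{13}$. On $\oM_{0,4}\times\oM_{1,1}$, both terms of $B$ are pulled back from $\oM_{0,4}$ and so vanish. On $\oM_{0,5}$, which covers the divisor of irreducible curves, both terms have integral $1$.

By~(i), the class $\omega$ restricts to zero on every boundary divisor of $\oM_{1,11}$. It is annihilated by the psi classes, because $H^{13}(\oM_{1,11})$ is dual to $H^9(\oM_{1,11})=0$.

The intersection formula now shows that $\xi_*(B\otimes\omega)$ pulls back to zero on the divisor of irreducible curves and on all divisors with two components of genus $1$. The remaining boundary divisors have $H^{11}=0$ by~(i). So $\xi_*(B\otimes\omega)\in H^{17}(\oM_{2,12})$ pairs to zero with $H^{13}(\oM_{2,12})$ by~(ii). Since $\dim\oM_{2,12}=15$, it vanishes by Poincar\'e duality.
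\end{proof}

By~(iii), there are $\omega,\omega'\in H^{11}(\oM_{1,11})$ such that $\gamma=\zeta_*(\omega\otimes\omega')$ pairs nontrivially with $Y$. The class $\gamma$ is tautological by~(iv). Glue $B$ to a marked point that comes from the first factor. Then $\xi_*(B\otimes\gamma)$ is the pushforward of $\xi_*(B\otimes\omega)\otimes\omega'$, which is zero by Lemma~\ref{lem:omega}.

As an element of $\sM^2_{3,19}(H^*)$, this relation is the difference of the term $\psi_1^2\otimes\gamma$, with root genus $1$, and of a term with root genus $0$ and monomial $1$. It is reduced and nonzero. By~\eqref{eq:split}, it does not belong to $\sI$. \qed

\section{Proof of Theorem~\ref{thm:trees}}\label{sec:trees}

\subsection{The image}

We first check that $\lambda_gR^*(\oM_{g,n})\subset\cT_{g,n}$, which is clear for $g=0$. Tree classes are closed under products and under pullback and pushforward along forgetful maps. The class $\lambda_g$ annihilates the classes of all graphs that are not trees. So it suffices to know that $\lambda_g\in\cT_{g,1}$. This follows as in~\cite{BGR19}: by Theorem~\ref{thm:BS},
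$$
\lambda_g\DR_g\Bigl(x_1,\dots,x_g,-\sum x_i\Bigr)=\sum_{|d|=2g}B^1_{g,d}\,x^d,
$$
and the pushforward of the left-hand side to $\oM_{g,1}$, forgetting the first $g$ points, is $g!\,x_1^2\cdots x_g^2\lambda_g$. Hence all colored trees give tree classes.

Conversely, take a decorated tree, and color its vertices of genus $0$ white. If an uncolored vertex $v$ has weight at least $2g(v)-1$, apply~\eqref{eq:rule} with $m=0$ to it. In each resulting term, the weight of $v$ drops, or $v$ is replaced by vertices with smaller values of $\chi$, or $v$ carries a multiple of $\lambda_{g(v)}$ and is colored white. New vertices of genus $0$ are colored white as well. The process terminates, and we color the remaining vertices black. Finally, we contract the edges between white vertices, using $\xi^*\lambda_{g_1+g_2}=\lambda_{g_1}\otimes\lambda_{g_2}$. This proves the surjectivity in both parts of the theorem.

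\subsection{Injectivity}

We use induction on $g$, for all $n$ at once, and we begin with $\cH=G^*$. A colored tree without black vertices is a single white vertex. It contributes the summand $\Lambda_{g,n}(\cH)$, on which the map is injective. This settles the case $g=0$.

Let $g\ge1$. Define $\sF^\bullet$ in the same way as $\sF_{g,n}(\cH)$, using colored trees with one marked black vertex. Let
$$
D\colon\sF_{g,n}(\cH)\longrightarrow\sF^\bullet
$$
send a tree to the sum over all ways of marking a black vertex. Applying $D$ and then forgetting the mark multiplies a tree by its number of black vertices. Hence
\begin{equation}\label{eq:kerD}
\ker D=\Lambda_{g,n}(\cH).
\end{equation}

A marked tree consists of a vertex of some genus $h+1$ with $k$ half-edges, decorated by an element of $\sP_k^{\le2h}$, and of a leg or an arbitrary decorated colored tree at each half-edge. Lower the genus of the marked vertex to $h$, attach two frozen legs to it, and replace the colored trees by their classes. This defines a map
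$$
\Phi\colon\sF^\bullet\longrightarrow\sM^2_{g-1,n}(\cH).
$$
For $m=2$, a term is reduced exactly when its weight is at most $2h$. So the image of $\Phi$ lies in $\sM^{\red}$. All branches have genus at most $g-1$, so $\Phi$ is injective by the induction hypothesis.

Let $\iota\colon\oM_{g-1,n+2}\to\oM_{g,n}$ glue the two frozen points. A tree has no nonseparating edges. By the intersection formula, $\iota^*$ therefore acts on a decorated tree as the sum of its actions on the vertices of positive genus. It preserves psi and kappa classes and annihilates $\lambda_{g(v)}$. Thus
$$
\iota^*[\alpha]=[\Phi D\alpha].
$$
If $[\alpha]=0$, then $\Phi D\alpha=0$ by Theorem~\ref{thm:rooted}(1) and~\eqref{eq:split}. So $\alpha\in\Lambda_{g,n}(G^*)$ by~\eqref{eq:kerD}, and hence $\alpha=0$. This proves part~(1).

Now let $\cH=H^*$, and assume the condition in part~(2). It says that $\sF_{h,k}(H^*)=\sF_{h,k}(G^*)$ for $h\le g-2$. By part~(1), the space $\cT_{h,k}$ then embeds in $G^*(\oM_{h,k})$. By Lemma~\ref{lem:attach}, the pushforward along any attaching map is injective on $\cT_{h,k}$ for $h\le g-2$.

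We repeat the induction above. If $[\alpha]=0$ and $\Phi D\alpha\ne0$, apply Proposition~\ref{prop:main}(a) to $\Phi D\alpha$. The coefficient that it provides lies in a tensor product of spaces of tree classes. These have genus at most $g-2$, because the root has genus at least $1$. This contradicts the injectivity just proved. So $\Phi D\alpha=0$, and $\alpha=0$ as before.

\subsection{The case $g\le4$}

We have to verify the condition in part~(2) for $h\le2$. By Poincar\'e duality, it is enough to show that
$$
\lambda_hH^{\mathrm{even}}(\oM_{h,k})=\lambda_hR^*(\oM_{h,k}).
$$
For $h\le1$, all even cohomology is tautological, see~\cite{Kee92,Pet14}.

Let $h=2$, and let $f\colon\cM^{\ct}_{2,k}\to\cM^{\ct}_2$ be the forgetful map of the spaces of curves of compact type. Petersen~\cite[Theorem~2.1]{Pet16} decomposes $Rf_*\QQ$ into shifted local systems on $\cM_2^{\ct}$ and on the surface $Z=\Sym^2\cM_{1,1}$. By~\cite[Theorem~3.4 and its proof]{Pet16}, the restriction of an even class from $\oM_{2,k}$ is the sum of a tautological class and of classes in summands of two kinds:
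\begin{itemize}
\item $H^i(\cM_2^{\ct},\mathbb V)$, where $i\ge2$ and $\mathbb V$ is irreducible and nontrivial;
\item $H^2(Z,\mathbb V)$.
\end{itemize}
The class $\lambda_2$ vanishes on $\oM_2\setminus\cM_2^{\ct}$, so it lifts to $H^4_c(\cM_2^{\ct})$. Multiplication by $\lambda_2$ on $\oM_{2,k}$ is the restriction to $\cM_{2,k}^{\ct}$, followed by multiplication by this lift and extension by zero. The lift comes from the base, so it maps the summands above to $H^{i+4}_c(\cM_2^{\ct},\mathbb V)$ and $H^6_c(Z,\mathbb V)$. The first group is dual to $H^{2-i}(\cM_2^{\ct},\mathbb V^\vee)=0$, and the second vanishes because $\dim Z=2$. This completes the proof. \qed

\appendix
\section{The top-degree part of Pixton's class}

For $A=(a_1,\dots,a_N)\in\mathbb Z^N$ with $\sum a_i=0$, let $P^c_g(A)\in R^c(\oM_{g,N})$ be the degree $c$ part of Pixton's class from~\cite[Section~0.4]{JPPZ17}, divided by $2^c$. It has the following properties.
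\begin{enumerate}
\item[(P1)] We have $P^0_g(A)=1$ and $P^g_g(A)=\DR_g(A)$, see~\cite{JPPZ17}. Moreover, $P^c_g(A)=0$ for $c>g$, see~\cite[Theorem~1.2]{CJ18}.
\item[(P2)] The class $P^c_g(A)$ is a polynomial in $A$ of degree at most $2c$, see~\cite{Pix23,Spe24} and~\cite[Section~6.1]{BMP25}.
\item[(P3)] The classes $P_g=\sum_cP^c_g$ form a partial cohomological field theory, see~\cite[Proposition~4.6]{BR21}. That is, $P_g(A,0)=\pi^*P_g(A)$, and for a separating gluing map,
$$
\xi^*P_g(A_1,A_2)=P_{g_1}(A_1,-b)\otimes P_{g_2}(A_2,b),
$$
where $b$ is the sum of the entries of $A_1$.
\item[(P4)] Let $\mathcal S(z)=\frac{\sinh(z/2)}{z/2}$. By~\cite[Theorem~1]{BSSZ15},
$$
\int_{\oM_{g,N}}\DR_g(A)\,\psi_i^{2g-3+N}=\Coef_{z^{2g}}\frac{\prod_{j\ne i}\mathcal S(a_jz)}{\mathcal S(z)}.
$$
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:Pi}]
Define
$$
\Pi_h=\Coef_{a^{2h}}P^h_g(a,-a,0,\dots,0),
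$$
where $a$ and $-a$ are placed at $p$ and $q$. Part~(1) follows from (P1). By (P3),
$$
\xi^*P^h_g(a,-a,0,\dots,0)=\sum_{c=0}^hP^c_{g_1}(a,-a,0,\dots,0)\otimes P^{h-c}_{g_2}(0,\dots,0).
$$
By (P2), only the term with $c=h$ contains $a^{2h}$. This proves part~(2). By (P1) and (P4), the first integral in part~(3) equals
$$
\Coef_{a^{2h}z^{2h}}\frac{\mathcal S(az)^2}{\mathcal S(z)}=\Coef_{z^{2h}}\mathcal S(z)^2=\frac2{(2h+2)!}.
$$
By (P3), the class $\Pi_h$ is pulled back along the map $\pi$ that forgets $y$. Since $\pi_*\psi_y^{2h+e}=\kappa_{2h+e-1}$, the second integral equals the first.
\end{proof}

\end{document}
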